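# Kernelization for Hamiltonian Cycle via Pentagon Necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which minor-closed structural parameterizations of the undirected Hamiltonian Cycle problem allow a polynomial kernel. The parameter is the size of a vertex set whose removal leaves a graph in a fixed minor-closed family $\mathcal G$. For Vertex Cover the corresponding boundary is bounded bridge-depth, and for Feedback Vertex Set it is bounded elimination distance to a forest. Neither is the answer here. A *pentagon necklace* is a row of 5-cycles joined by edges, where each cycle is entered and left at adjacent vertices. If $\mathcal G$ misses some pentagon necklace, then Hamiltonian Cycle and Hamiltonian Path have polynomial kernels. Otherwise both are WK[1]-hard, and have no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

## 1 Introduction

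An NP-hard problem may still have instances that shrink a great deal before any search begins. Kernelization makes this precise. A *polynomial kernel* is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of size polynomial in $k$.

A common structural parameter is the size of a *$\mathcal G$-modulator*, a vertex set $X$ such that $G-X$ belongs to a fixed graph family $\mathcal G$. Enlarging $\mathcal G$ makes the parameter smaller and a kernel more useful. One therefore wants to know exactly how large $\mathcal G$ can be.

For minor-closed families, this is known for several deletion problems. Bougeret, Jansen and Sau [4] showed that bridge-depth decides the matter for Vertex Cover. Dekker and Jansen [6] showed that elimination distance to a forest does so for Feedback Vertex Set. Bougeret, Brandwein and Sau [3] extended the latter result to many other minor-hitting problems.

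This paper concerns Hamiltonian Cycle, which asks for a cycle through all vertices. Bodlaender, Jansen and Kratsch [2] gave a polynomial kernel for modulators to edgeless graphs and ruled one out for modulators to outerplanar graphs. They left the range in between open, and asked about forests in particular. We ask where the boundary lies among all minor-closed families.

**Our results.** The *pentagon necklace* $N_g$ consists of $g$ disjoint 5-cycles, the $i$th with two adjacent vertices $a_i,b_i$, together with the edges $b_ia_{i+1}$ for $i<g$. These graphs are the only obstruction.

**Theorem 1.** *Let $\mathcal G$ be a nonempty minor-closed graph family, and parameterize Hamiltonian Cycle and Hamiltonian Path by the size of a given $\mathcal G$-modulator. If $N_g\notin\mathcal G$ for some $g$, then both problems have a polynomial kernel. Otherwise both are WK[1]-hard, and have no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.*

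The positive side includes forests and bounded bridge-depth, but reaches well beyond them. For example, it covers every family of bounded elimination distance to the graphs with no cycle of length five or more. Such families may contain arbitrarily long necklaces of triangles, which obstruct kernels for both Vertex Cover and Feedback Vertex Set.

We use the strategy of Dekker and Jansen [6], which builds on that of Jansen and Pieterse [9]. An exchange argument shows that few attachments between the modulator and a part of $G-X$ matter. Polynomially many parts are kept, one vertex of each joins the modulator, and the algorithm recurses. Families in which this fails contain long necklaces, which yield a lower bound.

In our setting the parts are blocks rather than components. The exchange argument also has to change, because moving a portion of a Hamiltonian cycle can break it into several cycles. We show that portions can always be moved in one of three ways, by a count modulo two. This gives the following lemma, in which *tame chains* (Definition 2) are rows of blocks that cannot serve as beads of a pentagon necklace.

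**Lemma 1.** *Given a graph $G$, a nonempty set $X\subseteq V(G)$ and a tame chain $K$ in $G-X$, one can mark $\mathrm{poly}(|X|)$ blocks of $K$ in polynomial time such that the following holds. If $G$ has a Hamiltonian cycle, then it has one in which every inner vertex of $K$ with a cycle edge to $X$ lies in a marked block.*

Our lower bound strengthens that of [2] from outerplanar graphs to cactus graphs of maximum degree three. It also applies to Turing kernels, under the conjecture of [7].

**Theorem 2.** *Hamiltonian Cycle and Hamiltonian Path are WK[1]-hard when parameterized by the size of a given set $X$ such that $G-X$ is a minor of a pentagon necklace.*

**Related work.** The paper [2] also gives polynomial kernels for modulators to cluster graphs, and shows that the directed problem has none even when the underlying graph of $G-X$ is a path. Blažej et al. [1] study structural kernels for the Traveling Salesperson Problem. Our parity relations are linear dependencies in the matchings connectivity matrix of Cygan, Kratsch and Nederlof [5].

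**Organization.** Section 2 fixes terminology. Section 3 gives the kernel. Section 4 proves Theorem 2 and derives Theorem 1. Section 5 lists open questions.

## 2 Preliminaries

Input graphs are finite, simple and undirected. A *tour* is a Hamiltonian cycle, which we identify with its edge set. For an instance $(G,X)$ we write $H=G-X$ and $k=|X|$, and we assume $k\ge1$ unless stated otherwise. An *$X$-edge* has exactly one endpoint in $X$.

A tour has at most $2k$ $X$-edges and contains no cycle of $H$. A vertex of $H$ is *active* in a tour if it is incident with one of the tour's $X$-edges.

### 2.1 Blocks and chains

A *block* is a maximal connected subgraph with no cut vertex of its own. Following Huynh et al. [8], let $\mathrm{td}_2(H)$ be the least number of colors in a vertex coloring such that every connected subgraph without a cut vertex has a color that appears on it exactly once. This number does not increase when passing to subgraphs.

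**Proposition 1 ([8]).**

1. *For each $m$ there is an $\eta$ such that every graph without a $2\times m$ grid minor has $\mathrm{td}_2\le\eta$.*
2. *The value $\mathrm{td}_2(H)$ is the maximum of $\mathrm{td}_2(B)$ over the blocks $B$ of $H$, and $\mathrm{td}_2(B)=1+\min_v\mathrm{td}_2(B-v)$ for every block.*

By the second item, $\mathrm{td}_2(H)\le\eta$ can be tested in polynomial time for fixed $\eta$. The necklace $N_g$ is a minor of the $2\times3g$ grid, so $N_g$-minor-free graphs have bounded $\mathrm{td}_2$.

**Definition 1 (Tame block).** Let $B$ be an edge or a 2-connected graph, with distinct vertices $s,t$. We say that $(B,s,t)$ has a *long arc* if $B$ contains a cycle $Z$ and two disjoint, possibly trivial, paths such that:

- the paths run from $s$ to $s'\in V(Z)$ and from $t$ to $t'\in V(Z)$, and meet $Z$ only in $s'$ and $t'$;
- one of the two $s'$–$t'$ arcs of $Z$ has at least four edges.

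We call $(B,s,t)$ *tame* if it has a Hamiltonian $s$–$t$ path and no long arc.

**Definition 2 (Chain).** A *chain* in $H$ is a union $K$ of blocks $B_1,\dots,B_m$ of $H$, with distinct vertices $c_0,\dots,c_m$, such that $c_{i-1},c_i\in V(B_i)$ and no vertex of $K$ other than $c_0,c_m$ lies in a block outside $K$. Its *ends* are $c_0$ and $c_m$, and its other vertices are *inner*. The chain is *tame* if every $(B_i,c_{i-1},c_i)$ is tame.

**Proposition 2.** *Let $K$ be a chain with at least one inner vertex, and let $F$ be a tour in which no inner vertex of $K$ is active. Then $F\cap E(K)$ is a Hamiltonian path of $K$ between its ends.*

*Proof.* The set $F\cap E(K)$ is acyclic and gives every inner vertex degree two. Each of its nontrivial components is therefore a path between the two ends of $K$, so there is exactly one. ∎

## 3 Kernelization upper bounds

Section 3.1 develops parity relations and the structure of tame blocks. Section 3.2 proves Lemma 1, and Section 3.3 turns it into a kernel.

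### 3.1 Additional preliminaries for Section 3

For a 2-regular multigraph $\Gamma$, let $h(\Gamma)\in\mathbb F_2$ be $1$ if $\Gamma$ is connected and $0$ otherwise. Subdividing edges does not change $h$.

A *frame* on a set $\Omega$ is a multigraph $W$ in which the vertices of $\Omega$ have degree one and all other vertices have degree two. For a perfect matching $M$ on $\Omega$, put $\langle M\rangle=h(W+M)$.

**Proposition 3.** *The following hold in every frame.*

1. *If $|\Omega|=4$, the values of the three perfect matchings sum to zero.*
2. *If $|\Omega|=6$ and $M_1,M_2,M_3$ are perfect matchings that partition the edges of a $K_{3,3}$ on $\Omega$, then $\langle M_1\rangle+\langle M_2\rangle+\langle M_3\rangle=0$.*
3. *If $\Omega=\{L,R,L',R',x,y,u,v\}$, then*
$$\langle Lx,yu,vR,L'R'\rangle+\langle Lx,yR,L'u,vR'\rangle+\langle Lu,vR,L'x,yR'\rangle+\langle LR,L'u,vx,yR'\rangle=0.$$

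*Proof.* If $W$ contains a cycle, every term is zero. Otherwise we may suppress the vertices of degree two and assume that $W$ is a perfect matching. On four or six points, $W+M$ is connected exactly when $W$ and $M$ share no edge. This proves item 1.

For item 2, the matching $W$ has either one or three edges in the $K_{3,3}$. If it has one, or if it equals some $M_i$, exactly one term is zero. Otherwise it shares one edge with each $M_i$, and all terms are zero.

For item 3, add $Lx$ to the frame and apply item 2 with sides $\{y,v,L'\}$ and $\{u,R,R'\}$. This shows that the first two terms sum to $\langle Lx,yR',uv,L'R\rangle$. Now add $yR'$ instead, and use the sides $\{L,v,L'\}$ and $\{u,R,x\}$. The last two terms sum to the same value. ∎

Tame blocks are small.

**Proposition 4.** *Let $(B,s,t)$ be tame with at least three vertices. Then either $B$ has a Hamiltonian cycle whose two $s$–$t$ arcs each have at most three edges, or $B$ has five vertices and $N(s)=N(t)$ is a set of two vertices. In particular, $|V(B)|\le6$.*

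*Proof.* Let $D$ be a Hamiltonian $s$–$t$ path and $Z$ a longest cycle through $s$ and $t$. Its arcs $P,Q$ have at most three edges each. Suppose that $Z$ is not Hamiltonian.

An *ear* is a subpath of $D$ with at least two edges that meets $Z$ exactly in its ends. Every vertex outside $Z$ lies on an ear. No ear joins consecutive vertices of $Z$, by maximality. No ear joins $s$ to $t$, since it would be all of $D$.

Suppose an ear $R$ has both ends on one arc. Up to symmetry, $P=sabt$ and $R$ joins $s$ to $b$, so $D$ begins with $R$. Follow $D$ forward from $a$ to the next vertex $z$ of $Z$, and call this path $R'$. Then $z$ lies on $Q-s$. The path $sRbaR'z$ has at least four edges and forms a cycle with $sQz$. Attaching $t$ through $zQt$ gives a long arc, a contradiction.

Thus every ear $R$ joins an interior vertex $a$ of $P$ to an interior vertex $b$ of $Q$. Consider the cycle $sPaRbQs$, with $t$ attached through $aPt$. Its arc $sQbRa$ has at most three edges, so $sb$ is an edge of $Q$ and $R=arb$ for a single vertex $r$. By symmetry, $Z$ is the 4-cycle $satb$.

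As $D$ has only one $a$–$b$ subpath, $B$ has five vertices. By maximality of $Z$, the vertex $r$ is adjacent to neither $s$ nor $t$. Finally $st\notin E(B)$, since otherwise $D$ would be a long arc. ∎

A tour may cover a tame block without passing through it from $s$ to $t$. We next show that such a cover can be separated into a left half and a right half.

Let $(B,s,t)$ be tame with Hamiltonian $s$–$t$ path $D$. Let $F\subseteq E(B)$ be acyclic, with maximum degree two and $\deg_F(s)=\deg_F(t)=2$. Attach $2-\deg_F(v)$ pendant edges, called *ports*, to each vertex $v$. The paths of $F$ pair up the ports in a perfect matching $M(F)$.

A *split* is a pair $(E^-,E^+)$ of acyclic sets of edges and ports such that:

- each port lies in exactly one of the two sets;
- in $E^-$, the vertex $t$ has degree one and all other vertices of $B$ have degree two;
- in $E^+$, the vertex $s$ has degree one and all other vertices of $B$ have degree two.

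Place $E^-$ and $E^+$ on two copies of $B$, and join $t$ in the first copy to $s$ in the second. The resulting paths again pair up the ports. We call this pairing the *matching of the split*.

**Proposition 5.** *In this setting, assume $E(B)=D\cup F$. Then either some split has matching $M(F)$, or there are exactly four ports and each of the two other perfect matchings is the matching of a split.*

*Proof.* The second outcome of Proposition 4 would force a 4-cycle in $F$. So $B$ has a Hamiltonian cycle $Z$ with arcs of at most three edges. Let $A$ be the set of neighbors of $s$ on $Z$ other than $t$, and $C$ the set of neighbors of $t$ on $Z$ other than $s$. Every vertex other than $s,t$ lies in $A\cup C$. We will use the following observation.

$(\ast)$ If $F$ is a Hamiltonian path with ends $u\in C$ and $w\in A$, then $Z-ut$ with the port at $u$ and $Z-sw$ with the port at $w$ form a split with matching $M(F)$.

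Suppose $|V(B)|\le5$. Three vertices are impossible, as $F$ would be a triangle. With four vertices, acyclicity forces $st\in F$. With five, $st\notin E(B)$, and $s,t$ have exactly one common neighbor in $F$. In both cases $F$ is a Hamiltonian path. Since $|A\setminus C|\le1$ and $|C\setminus A|\le1$, observation $(\ast)$ applies.

Now let $Z$ be the 6-cycle $sactdb$, so $A=\{a,b\}$ and $C=\{c,d\}$. Again $st\notin E(B)$. The path $D$ contains an edge between $\{a,c\}$ and $\{b,d\}$.

*Case 1: $Z$ has a chord at $s$ or $t$.* By symmetry, let it be $sc$. An edge $ab$ would make $cabdt$ a long arc, with $s$ attached at $c$. An edge $ad$ would make $sbdac$ a long arc, with $t$ attached at $c$. An edge $at$ would, by the mirror argument, also exclude $cd$ and $cb$, leaving no edge between $\{a,c\}$ and $\{b,d\}$.

Hence $N(a)=\{s,c\}$ and $D$ starts with $sac$. The edges $sb,sc,ct$ are not in $D$, so they are in $F$. It follows that $F$ consists of the path $bsctd$ and the isolated vertex $a$. Let $E^-$ be the path $dbsct$ with the port at $d$, together with both ports at $a$. Let $E^+$ be $Z-sb$ with the port at $b$. This split has matching $M(F)$.

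*Case 2: there is no such chord.* Then $F$ contains the paths $asb$ and $ctd$. A fifth edge of $F$ must join $A$ to $C$, and then $(\ast)$ applies.

Otherwise there is one port at each of $a,b,c,d$, and $M(F)=\{ab,cd\}$. The edges $ac$ and $bd$ lie in $D$, so by symmetry $D=sacbdt$. Consider the following two splits, with a port at each path end other than $s$ and $t$.

| $E^-$ | $E^+$ | matching |
|---|---|---|
| $dbsact$ | $sa$ and $bdtc$ | $\{ad,bc\}$ |
| $casbdt$ | $sa$ and $bctd$ | $\{ac,bd\}$ |

These are the two other perfect matchings. ∎

### 3.2 Proof of main lemma

Fix a tame chain $K$. Concatenating Hamiltonian paths of its blocks gives a Hamiltonian path $D$ between its ends, which orders $V(K)$ from left to right. A *piece* is a chain formed by consecutive blocks of $K$. Once some blocks are marked, the maximal pieces of unmarked blocks are called *intervals*.

We divide Lemma 1 into two statements. The first bounds the number of active vertices in an interval. The second restricts where they lie.

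**Lemma 2.** *One can mark $\mathrm{poly}(k)$ blocks of $K$ in polynomial time such that, if $G$ has a tour, then it has one in which every interval has at most 49 active inner vertices.*

**Lemma 3.** *Given a piece $J$, one can mark $\mathrm{poly}(k)$ of its blocks in polynomial time such that the following holds. Any tour with at most 49 active inner vertices in $J$ can be turned into a tour in which all active inner vertices of $J$ lie in marked blocks, by changing only edges incident with inner vertices of $J$.*

*Proof of Lemma 1.* Apply Lemma 2, and then apply Lemma 3 to each of its $\mathrm{poly}(k)$ intervals. Inner vertices of different intervals are distinct and nonadjacent, so the changes do not interfere. Every other inner vertex of $K$ lies in a block marked by Lemma 2. ∎

Both remaining proofs search for a constant number of disjoint paths that cover a piece and have prescribed neighbors. To do this, we try all choices of the constantly many attaching edges and then use dynamic programming along the chain. This takes polynomial time, since each block has at most six vertices.

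*Proof of Lemma 2.* A *route* of a piece $J$ is a set of edges of $J$ and $X$-edges at inner vertices of $J$ such that:

- both ends of $J$ have degree one, and all inner vertices have degree two;
- it contains no cycle of $J$.

If we give each $X$-edge its own outer endpoint, a route becomes a union of disjoint paths. Label the left and right ends of $J$ by two special symbols, and label each outer endpoint by its vertex of $X$. The *pattern* of the route is the multiset of label pairs of its paths, and its *size* is its number of $X$-edges. We say that $J$ *offers* this pattern. Any piece containing $J$ then offers it too, by extending the route along $D$.

**Marking.** For every nonempty set $\tau$ of at most eight patterns of size at most 66, scan $K$ from left to right. Let $Z_1$ be the shortest piece that starts at the left end of $K$ and offers all of $\tau$. Let $Z_2$ be the shortest such piece that starts at the right end of $Z_1$, and so on. Stop after $4k+2$ pieces, or when no further piece exists.

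Mark the last block of each $Z_i$. For each $Z_i$ and each pattern in $\tau$, fix a route with that pattern, and mark all blocks containing an endpoint of one of its $X$-edges. In total we mark $\mathrm{poly}(k)$ blocks.

*Claim 1. If an interval $J$ offers all of $\tau$, then the scan for $\tau$ produced $4k+2$ pieces, and $J$ lies to their right.*

*Proof.* The interval does not contain the last block of any $Z_i$. If it lay inside $Z_i$, then $Z_i$ without its last block would offer all of $\tau$, contrary to minimality. So $J$ lies after all the pieces found, and only the limit on their number can have stopped the scan. ∎

Choose a tour $F$ with as few $X$-edges at inner vertices of intervals as possible. Suppose that some interval $J$ has at least 50 active inner vertices. Let $w_1,\dots,w_{50}$ be the first 50, from left to right. We will construct a better tour.

**Sites.** Let $J_F$ be the spanning subgraph of $J$ with edge set $(D\cup F)\cap E(J)$, and call its blocks *cells*. The cells occupy consecutive subpaths of $D$. Each cell is tame with respect to its first and last vertices, because a long arc in it would extend along $D$ to a long arc in a block of $K$. In particular, cells have at most six vertices.

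A *site* is either of the following:

- a cut vertex of $J_F$ with at most one $F$-edge in $J$ going left and at most one going right;
- a cell whose first and last vertices each have two $F$-edges in the cell.

*Claim 2. Every subpath of $D$ that consists of at least 16 inner vertices of $J$ contains a site.*

*Proof.* Some cut vertex $c$ of $J_F$ occurs in positions 6 to 11 of the subpath. If $c$ is not a site, it has two $F$-edges in one cell $S$. This cell is 2-connected and lies within the subpath. Its other end $c'$ has at least two edges in $S$, only one of which is in $D$. Hence $c'$ has an $F$-edge in $S$. If it has two, then $S$ is a site. Otherwise $c'$ is a site. ∎

Choose sites $S_1,S_2,S_3$ within the subpaths from $w_1$ to $w_{16}$, from $w_{18}$ to $w_{33}$, and from $w_{35}$ to $w_{50}$, respectively.

We give each site a list of one or two splits. For a cell, take them from Proposition 5, with the tour's $X$-edges as ports. For a single vertex $c$, distribute its $X$-edges in $F$ over $E^-$ and $E^+$. Do this so that $c$ has exactly one edge that goes left or lies in $E^-$, and exactly one that goes right or lies in $E^+$.

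To *open* a site $S$ with a split, replace $S$ by two copies $S^-$ and $S^+$. The copy $S^-$ carries $E^-$ and any $F$-edge leaving $S$ to the left. The copy $S^+$ carries $E^+$ and any $F$-edge leaving $S$ to the right. Join the last vertex of $S^-$ to the first vertex of $S^+$ by a new edge, the *seam*.

For every 2-regular multigraph $\Gamma$ that agrees with $F$ at $S$, we have

$$h(\Gamma)=\sum_{\text{listed splits of }S}h(\Gamma\text{ with }S\text{ opened by that split}).\tag{1}$$

For a single vertex this is immediate. For a cell it follows from Propositions 5 and 3(1).

**Moving parts of the tour.** Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be a choice of listed splits. Let $\Gamma_\sigma$ be $F$ with the three sites opened accordingly, and let $\lambda_1,\lambda_2,\lambda_3$ be the seams. Let $e_\sigma$ be the part of $\Gamma_\sigma$ on $S_1^+$, $S_2^-$ and the vertices between them, including its $X$-edges. Define $f_\sigma$ likewise between $S_2^+$ and $S_3^-$.

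No edge of $J_F$ jumps over the first or last vertex of a site. Hence each of these parts is attached to the rest of $\Gamma_\sigma$ only through its $X$-edges and two seams.

Extending $e_\sigma$ along $D$ to both ends of $J$ gives a route. The degrees are correct by the definition of a split. There is no cycle, because each cell takes its edges from just one of $D$, $F$, $E^-$ or $E^+$. The route has size at most 66 and includes the $X$-edges at $w_{17}$. The same holds for $f_\sigma$, with $w_{34}$.

Let $\tau$ be the set of patterns of these routes, over all $\sigma$. Each part depends on only two splits, so $|\tau|\le8$. By Claim 1, the scan for $\tau$ found $4k+2$ pieces to the left of $J$.

The tour has at most $2k$ $X$-edges. Hence some union $Y=Z_{2j-1}\cup Z_{2j}$ has no active inner vertex. By Proposition 2, $F$ crosses $Y$ as a single Hamiltonian path. For now, regard this path as one edge $\mu$.

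To *move* a part, take it out together with its $X$-edges, fuse its two seams into one, and insert it into $\mu$, keeping its left-to-right direction. Let $\Gamma^e_\sigma$ and $\Gamma^f_\sigma$ arise by moving $e_\sigma$ and $f_\sigma$, respectively. Let $\Gamma^{fe}_\sigma$ arise by moving both, with $f_\sigma$ inserted to the left of $e_\sigma$.

*Claim 3. $h(\Gamma_\sigma)=h(\Gamma^f_\sigma)+h(\Gamma^e_\sigma)+h(\Gamma^{fe}_\sigma)$.*

*Proof.* Suppose one path of $e_\sigma$ joins its two seams. This path only subdivides an edge, and the other paths of $e_\sigma$ join the same vertices of $X$ wherever the part is placed. Thus $h(\Gamma_\sigma)=h(\Gamma^e_\sigma)$ and $h(\Gamma^f_\sigma)=h(\Gamma^{fe}_\sigma)$, which gives the claim. The same argument applies to $f_\sigma$.

Otherwise, the paths entering $e_\sigma$ from $\lambda_1$ and $\lambda_2$ end in two $X$-edges. Subdivide these by new vertices $x$ and $y$, respectively. Define $u$ and $v$ in the same way for the paths entering $f_\sigma$ from $\lambda_2$ and $\lambda_3$. Subdivide $\lambda_1$ by $L$ and $\lambda_3$ by $R$, and subdivide $\mu$ by $L'$ and $R'$ from left to right.

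Up to subdivision, the graphs $\Gamma_\sigma,\Gamma^f_\sigma,\Gamma^e_\sigma,\Gamma^{fe}_\sigma$ are now a common frame plus the four matchings of Proposition 3(3), in that order. ∎

**A better tour.** Three applications of (1) give $\sum_\sigma h(\Gamma_\sigma)=h(F)=1$. By Claim 3, one of the following holds.

- $\sum_\sigma h(\Gamma^{fe}_\sigma)=1$. Take a connected graph $\Gamma^{fe}_\sigma$.
- $\sum_\sigma h(\Gamma^{e}_\sigma)=1$. Fix $\sigma_1,\sigma_2$ for which the sum over $\sigma_3$ is $1$. In these graphs, $S_3^-$ and $S_3^+$ are still joined by their seam. By (1), the corresponding graph with $S_3$ unopened is connected. Take that graph.
- $\sum_\sigma h(\Gamma^{f}_\sigma)=1$. Symmetrically, take a connected graph with $S_1$ unopened.

In each case we have a connected 2-regular multigraph with a single seam. This seam joins $S_i^-$ to $S_{i'}^+$ for some $i<i'$, and everything that lay between them has been moved into $\mu$.

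Identify these two copies with $S_i$ and $S_{i'}$, and replace the seam by the subpath of $D$ between them. If both parts were moved, replace them by the fixed routes with the same patterns in $Z_{2j-1}$ and $Z_{2j}$. If only one was moved, use its fixed route in $Z_{2j-1}$ and follow $D$ in $Z_{2j}$.

Routes with equal patterns pair up their ends in the same way. The result is therefore connected and 2-regular. It spans $G$ and uses only edges of $G$, so it is a tour. All its new $X$-edges end in marked blocks, and the $X$-edges at $w_{17}$ or those at $w_{34}$ have disappeared. This contradicts the choice of $F$. ∎

*Proof of Lemma 3.* Let $I$ be the set of inner vertices of $J$, and let $\ell,r$ be its ends. All outside neighbors of $I$ lie in $X\cup\{\ell,r\}$. A *cover* is a partition of $I$ into paths of $G[I]$, each extended at both ends by distinct edges to $X\cup\{\ell,r\}$. Its *signature* is the multiset of pairs of outside endpoints.

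There are $\mathrm{poly}(k)$ signatures with at most 51 pairs. For each one that is realized, fix a cover and mark the blocks of $J$ containing endpoints of its $X$-edges.

A tour as in the statement has at most $98+4$ edges leaving $I$, so it induces a cover with at most 51 paths. Replacing this cover by the fixed one with the same signature gives the required tour. ∎

### 3.3 Kernelization algorithm

The kernel alternates between reducing the number of blocks and moving one vertex of each block into the modulator. The first step is the following counterpart of the component reduction in [6].

**Lemma 4.** *Fix $g$. There is a polynomial-time algorithm that takes $(G,X)$ with $X\ne\emptyset$ and $H=G-X$ being $N_g$-minor-free. It either correctly reports that $G$ has no tour, or returns a graph $G'$ containing $X$ such that:*

1. *$G'$ has a tour if and only if $G$ has one;*
2. *$G'-X$ is a minor of $H$, and $\mathrm{td}_2(G'-X)\le\mathrm{td}_2(H)$;*
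3. *$G'-X$ has $\mathrm{poly}(k)$ blocks.*

**Theorem 3.** *For every fixed $g$, Hamiltonian Cycle has a polynomial kernel in the size of a given modulator to the $N_g$-minor-free graphs.*

*Proof.* By Proposition 1, $\mathrm{td}_2(H)\le\eta$ for a constant $\eta$ depending on $g$. We use induction on $\eta$. If $\eta=0$, then $H$ is empty and $G$ has $k$ vertices.

Otherwise, add a vertex to $X$ if it is empty, and apply Lemma 4. If it rejects, output a fixed no-instance. If it returns $G'$, find in each block $B$ of $G'-X$ a vertex $v_B$ with $\mathrm{td}_2(B-v_B)\le\eta-1$. Add all these vertices to $X$ to obtain a set $X'$ of size $\mathrm{poly}(k)$.

The graph $G'-X'$ is $N_g$-minor-free. Each of its blocks is a subgraph of some $B-v_B$, so $\mathrm{td}_2(G'-X')\le\eta-1$. By induction we obtain an equivalent graph with $\mathrm{poly}(k)$ vertices. We output it with its whole vertex set as the modulator. ∎

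*Proof of Lemma 4.* Consider the forest $T$ whose nodes are the blocks and cut vertices of $H$, with each cut vertex adjacent to the blocks containing it.

In any tour, a block with at most one cut vertex contains an active vertex that is not a cut vertex. Otherwise the tour would contain a cycle inside that block. We may therefore reject if there are more than $2k$ such blocks. Then $T$ has at most $2k$ leaves and isolated nodes, and the degrees of its nodes of degree at least three sum to at most $6k$.

Call a block *linear* if it has exactly two cut vertices, each lying in exactly two blocks. At most $8k$ blocks are not linear. The linear blocks form at most $8k$ maximal chains, since these chains are the edges of a forest on the nonlinear blocks.

We next count the linear blocks that are not tame with respect to their two cut vertices.

- A block with no Hamiltonian path between its cut vertices has an active inner vertex in every tour, by Proposition 2. A yes-instance has at most $2k$ such blocks.
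- A block with a long arc can be reduced by deletions and contractions to a 5-cycle on which its cut vertices are adjacent. If one chain had $2g-1$ such blocks, taking every second one would give an $N_g$ minor. Thus there are at most $16gk$ such blocks in total.

Tameness is easy to test, since tame blocks have at most six vertices. We reject if more than $(16g+2)k$ linear blocks are not tame. Otherwise, all but $O(gk)$ blocks lie in $O(gk)$ maximal tame chains of linear blocks.

Process these chains one at a time. Apply Lemma 1 to the current chain, and delete all $X$-edges at its inner vertices outside the marked blocks. By that lemma, the answer does not change.

Next, replace each interval that has an inner vertex by a path of length two between its ends. This also preserves the answer. Indeed, by Proposition 2 every tour crosses the interval as a Hamiltonian path, and such a path exists by tameness.

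The replacement contracts the inner vertices of the interval to one vertex and deletes any edge between its ends, so it yields a minor of $H$. The only new blocks are single edges, so $\mathrm{td}_2$ does not increase. Each processed chain is left with $\mathrm{poly}(k)$ blocks. ∎

## 4 Kernelization lower bounds

### 4.1 Additional preliminaries for Section 4

A *polynomial parameter transformation* is a polynomial-time reduction that increases the parameter at most polynomially. Hermelin et al. [7] define the class WK[1] and its hardness notion through such transformations. WK[1]-hard problems have no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and are conjectured to have no polynomial Turing kernel.

Exact Set Cover asks whether a universe can be partitioned into members of a given family. It is WK[1]-complete when parameterized by the size of the universe [7]. We need a version in which all sets have the same size.

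**Proposition 6.** *Exact Set Cover remains WK[1]-hard when the universe has $n^2$ elements, every set has $n$ elements, and the parameter is $n$.*

*Proof.* Take an instance with a universe of size $n\ge2$, and add the empty set to its family. Add $n^2-n$ ordered dummy elements. Replace each set $S$ by all unions of $S$ with a run of $n-|S|$ consecutive dummies.

Removing the dummies from a new solution gives an old solution. Conversely, pad an old solution with empty sets until it has exactly $n$ members. These need $n^2-n$ dummies in total, which can be handed out in consecutive runs. ∎

### 4.2 Lower bound reduction

As in the outerplanar construction of [2], we use rows of gadgets that are forced into a common traversal mode. A single pentagon suffices as the gadget, provided the mode is propagated from right to left.

*Proof of Theorem 2.* Take an instance from Proposition 6 with universe $\{1,\dots,n^2\}$ and sets $S_1,\dots,S_m$. The modulator $X$ consists of vertices $z_0,\dots,z_{n^2}$ and $n$ disjoint paths $P_iM_iQ_i$ on three vertices each. Thus $|X|=n^2+3n+1$. The rest of $G$ is built as follows.

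1. For each $j$ and each $e\in S_j$, create a *bead*: a 5-cycle $a\,a'\,u\,v\,b$, with additional edges $uz_{e-1}$ and $vz_e$.
2. Arrange the $n$ beads of $S_j$ in a *row*, joining the vertex $b$ of each bead to the vertex $a$ of the next. Join a new vertex $p_j$ to $a$ in the first bead, and a new vertex $q_j$ to $b$ in the last.
3. Add vertices $w_0,\dots,w_m$, the edges $w_{j-1}p_j$ and $q_jw_j$ for all $j$, and the edges $w_mz_0$ and $z_{n^2}w_0$.
4. Join every $P_i$ to all vertices $p_j$, and every $Q_i$ to all vertices $q_j$.

The graph $G-X$ arises from a pentagon necklace by contracting some of its 5-cycles to single vertices.

*Claim 4. If there is an exact cover, then $G$ has a tour.*

*Proof.* An exact cover has $n$ sets. Start at $w_0$ and pass the rows in order. In an unchosen row, traverse every bead as $aa'uvb$. Bypass the $i$th chosen row, say row $j$, along $p_jP_iM_iQ_iq_j$.

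From $w_m$ go to $z_0$. For $e=1,\dots,n^2$, follow $z_{e-1}\,u\,a'\,a\,b\,v\,z_e$ through the bead of $e$ in the chosen row containing $e$. Finally return to $w_0$. ∎

*Claim 5. If $G$ has a tour, then there is an exact cover.*

*Proof.* The vertices $w_j$, $M_i$ and $a'$ have degree two, so the tour uses all their edges. Each $Q_i$ therefore has exactly one tour edge to some $q_j$. These $n$ vertices $q_j$ are distinct, because each also uses its edge to $w_j$. Call their rows *chosen*. In a chosen row, the edge from the last bead to $q_j$ is unused.

Consider a bead whose right connecting edge is unused. Then $b$ uses $ba$ and $bv$. The vertex $a$ uses $ab$ and $aa'$, so the left connecting edge is unused as well. The edge $uv$ would close a 5-cycle, so $u$ and $v$ both use their $X$-edges. Proceeding from right to left, this holds for every bead of a chosen row.

These $n^2$ beads supply $2n^2$ tour edges at $z_0,\dots,z_{n^2}$. Together with $w_mz_0$ and $z_{n^2}w_0$, they account for all tour edges at those vertices.

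Let $m_e$ be the number of chosen sets containing $e$. The degree of $z_0$ gives $m_1=1$, and the degree of $z_e$ gives $m_e+m_{e+1}=2$ for $1\le e<n^2$. Hence every $m_e$ equals one. ∎

This proves the theorem for Hamiltonian Cycle. For Hamiltonian Path, note that every tour uses $z_{n^2}w_0$. Delete this edge, attach a new pendant vertex to each of its endpoints, and put the two new vertices in $X$. The Hamiltonian paths of the new graph correspond to the tours of $G$. ∎

### 4.3 Proof of Theorem 1

Suppose $N_g\notin\mathcal G$. Then every graph in $\mathcal G$ is $N_g$-minor-free, and Theorem 3 gives a polynomial kernel for Hamiltonian Cycle. Its output is a valid instance, since the empty graph belongs to $\mathcal G$.

For Hamiltonian Path, add a universal vertex to the graph and to the modulator, and apply the same kernel. Then map the result back by a polynomial-time reduction from Hamiltonian Cycle to Hamiltonian Path, again taking the whole vertex set as the modulator.

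If instead $\mathcal G$ contains every $N_g$, then it contains all their minors, and Theorem 2 applies. ∎

## 5 Conclusion and discussion

For minor-closed families, pentagon necklaces mark the exact boundary of polynomial kernelization for Hamiltonian Cycle and Hamiltonian Path, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$. Under the conjecture of [7], they mark the boundary for polynomial Turing kernels too.

The same statements hold for families closed under topological minors. Indeed, $N_g$ has maximum degree three, so containing it as a minor or as a topological minor is equivalent. Moreover, the graphs $G-X$ of Section 4.2 are topological minors of pentagon necklaces.

We have not optimized the kernel. Its degree is large and grows with the length of the excluded necklace, and we do not know whether this growth is necessary.

Theorem 2 carries over to Long Path and Long Cycle. Our upper bound does not, because the moves in Lemma 2 rely on every vertex being visited. Is excluding a pentagon necklace also sufficient for these two problems?
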